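\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\leg}{\chi_{\frac12}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hs}{Hs}

\begin{document}

\title[The Fundamental Theorem modulo $p^m$ at every prime]
{The Fundamental Theorem modulo $p^m$ at every prime and without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a relative invariant of a reductive prehomogeneous vector space over a number field, and let $\chi$ be a primitive character modulo $\cP^m$. Cluckers and Herremans computed the Fourier transform of $\chi(f)$ for regular $f$, sufficiently large $\cP$ and $m\geq2$. We compute it for every $f$ and every $\cP$ when $m\geq c\,v_\cP(b_0)+2$, where $b_0$ is the leading coefficient of the Bernstein--Sato polynomial and $c$ is explicit. For regular $f$ we obtain $c=1$ at odd primes and $c=2$ at primes above $2$, and both values are best possible.
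\end{abstract}
\maketitle

\section{Introduction}

We evaluate the Fourier transform of $\chi(f)$ over finite rings $\cO_K/\cP^m$, for any relative invariant $f$ of a reductive prehomogeneous vector space and any prime $\cP$. That such a transform is essentially $\chi(f^\vee)^{-1}$, with $f^\vee$ the dual invariant, is known as the Fundamental Theorem. It is due to M.~Sato in the archimedean case (see \cite{SS}) and to Igusa \cite{Ig} in the $p$-adic case. Gyoja \cite{Gy} developed the theory without the regularity condition, and Denef and Gyoja \cite{DG} proved the theorem in that generality over finite fields of large characteristic. Kazhdan and Polishchuk \cite{KP} treated regular separable spaces over finite fields. For $m\geq2$ the theorem was proved by Cluckers and Herremans \cite{CH} under two hypotheses: $f$ is regular, and $\cP$ lies above a prime exceeding an unspecified bound. We remove the first hypothesis, find the exact set of primes excluded by the second, and prove a Fundamental Theorem at those primes as well.

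Let $(G,\rho,V)$ be a prehomogeneous vector space of dimension $n$ over a number field $K$, with $G$ connected and reductive. Let $f\in K[V]$ be a relative invariant of degree $d\geq1$, and let $f^\vee\in K[V^\vee]$ be a relative invariant with the inverse character. Fix dual bases of $V$ and $V^\vee$, and assume that $f$ and $f^\vee$ have coefficients in $\cO_K$. Define $b(s)$ by $f^\vee(\grad_x)f^{s+1}=b(s)f^s$, and let $b_0$ be its leading coefficient. Put
\[
\Omega=\{f\neq0\},\quad \Omega^\vee=\{f^\vee\neq0\},\quad
F=\grad\log f,\quad F^\vee=\grad\log f^\vee,
\]
and write $H$ and $H^\vee$ for the Hessians of $\log f$ and $\log f^\vee$. The image $O^\vee=F(\Omega)$ is a closed $G$-orbit in $\Omega^\vee$. Let $r$ be its dimension and $T_L\subset V^\vee$ its tangent space at $L$. We call $f$ \emph{regular} if $r=n$. This is the case when $\Omega$ is a single orbit, as assumed in \cite{CH}.

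Let $\cP$ be any prime of $\cO_K$, lying above $p$. Let $E$ be the completion of $K$ at $\cP$, with valuation ring $R$, uniformizer $\pi$, valuation $v$, residue field of order $q$, and absolute value $|\cdot|=q^{-v(\cdot)}$. Put
\[
\beta=v(b_0),\qquad \Lambda=V(R),\qquad \Lambda^\vee=V^\vee(R),\qquad
U=\{x\in\Lambda: f(x)\in R^\times\}.
\]
Let $m\geq2$ and $k=\lfloor m/2\rfloor$. Let $\chi$ be a primitive multiplicative character modulo $\cP^m$, extended by zero to the non-units. Let $\psi$ be a primitive additive character modulo $\cP^m$, extended in any way to a character of $E$. For $L\in\Lambda^\vee$ put
\[
S(L)=\sum_{x\in V(\cO_K/\cP^m)}\chi(f(x))\psi(L(x)),\qquad
g(\chi)=q^{-m/2}\sum_{y\in\cO_K/\cP^m}\chi(y)\psi(y).
\]
Choose $a\in R^\times$ such that
\begin{equation}\label{eq:a}
\chi(1+y)=\psi(-ay)\qquad\text{for }y\in\pi^{m-k}R .
\end{equation}
For $L\in F(U)$, the restriction $B_L$ of the bilinear form $H^\vee(L)$ to $T_L$ is non-degenerate (Lemma \ref{lem:hess}). Let $D(L)$ be its determinant in a basis of $T_L\cap\Lambda^\vee$, and put
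\[
\kappa(L)=\gamma\bigl(-a(B_L\perp I_d)\bigr).
\]
Here $I_d=\langle1,\dots,1\rangle$ has rank $d$, and $\gamma$ is the Weil index, an eighth root of unity whose definition is recalled in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:A}
Suppose that $m\geq c\beta+2$, where
\[
c=\begin{cases}
1&\text{if $f$ is regular and $p\neq2$,}\\
2&\text{if $f$ is regular and $p=2$,}\\
6d&\text{if $f$ is not regular.}
\end{cases}
\]
Then the following hold for $L\in\Lambda^\vee$.
\begin{enumerate}
\item If $L\in F(U)$, then $b_0/f^\vee(L)$ is a unit and
\begin{equation}\label{eq:main}
S(L)=q^{m(n-r/2)}\,|D(L)|^{1/2}\,g(\chi)^d\,
\chi\Bigl(\frac{b_0}{f^\vee(L)}\Bigr)\,\kappa(L).
\end{equation}
\item If $L\notin F(U)+\pi^m\Lambda^\vee$, then $S(L)=0$.
\end{enumerate}
\end{theorem}

Since $S(L)$ depends only on $L$ modulo $\pi^m$, this determines $S$. When $\cP\nmid b_0$ it covers every $m\geq2$, even if $p$ divides $2d$. These primes are exactly the ones at which the support of $S$ has the shape found in \cite{CH}.

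\begin{theorem}\label{thm:B}
Let $m\geq2$.
\begin{enumerate}
\item Suppose that $\cP\nmid b_0$. Then $D(L)$ is a unit for all $L\in F(U)$. Moreover, $S(L)\neq0$ if and only if $f^\vee(L)$ is a unit and $F(F^\vee(L))\equiv L\bmod\pi^m$. The congruence is automatic for regular $f$.
\item Suppose that $\cP\mid b_0$ and $U\neq\emptyset$. Then $S$ is not identically zero, but $S(L)=0$ whenever $f^\vee(L)$ is a unit.
\end{enumerate}
\end{theorem}

For example, the determinant has $b_0=1$. The discriminant of binary cubic forms over $\mathbb Q$ has $b_0=\pm2^43^3$ when $f^\vee$ is primitive, so Theorem \ref{thm:A} applies for $m\geq2$ if $p\geq5$, for $m\geq5$ if $p=3$, and for $m\geq10$ if $p=2$.

The constant $\kappa(L)$ can be made explicit. Let $\psi'$ be the character $y\mapsto\chi(1+\pi^{m-1}y)$ of $R/\pi R$. For $p\neq2$, let $\leg$ be the Legendre symbol and put $\alpha=q^{-1/2}\sum_{y\in R/\pi R}\psi'(y^2)$.

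\begin{theorem}\label{thm:C}
Let $L\in F(U)$.
\begin{enumerate}
\item Suppose that $p\neq2$, and write $B_L\perp I_d\cong\langle u_1\pi^{\mu_1},\dots,u_{r+d}\pi^{\mu_{r+d}}\rangle$ with units $u_i$. Then
\[
\kappa(L)=\prod_{i:\ \mu_i\not\equiv m\bmod2}\bigl(\leg(2u_i)\,\alpha\bigr).
\]
If $\cP\nmid b_0$, this equals $1$ for even $m$ and $\leg(2^{r+d}D(L))\alpha^{r+d}$ for odd $m$.
\item Suppose that $p=2$ and $\cP\nmid b_0$. Put $\epsilon=(L,1,\dots,1)\in(T_L\cap\Lambda^\vee)\oplus R^d$. Then $z\mapsto\frac12(B_L\perp I_d)(z,z)$ induces an $R$-valued quadratic form on $\epsilon^\perp/R\epsilon$, whose reduction is non-degenerate of even rank. One has $\kappa(L)=1$ if this reduction is split, and $\kappa(L)=(-1)^m$ otherwise.
\end{enumerate}
\end{theorem}

The lower bound on $m$ cannot be dropped. For regular $f$, neither of its two constants can be lowered.

\begin{theorem}\label{thm:D}
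Theorem \ref{thm:A}(2) can fail when $\beta=0$ and $m=1$. In each of the following cases there are examples, with $\beta$ arbitrarily large, in which \eqref{eq:main} fails for every choice of $a$:
\begin{enumerate}
\item $f$ is regular, $p\neq2$ and $m=\beta-1$;
\item $f$ is regular, $p=2$ and $m=2\beta-1$;
\item $f$ is not regular, $p\neq2$ and $m=2\beta-1$.
\end{enumerate}
\end{theorem}

For non-regular $f$ we do not determine the best value of $c$: we show only that $6d$ suffices and that no value below $2$ does. This matters only at the primes dividing $b_0$.

The proof uses the $p$-adic method of stationary phase (see \cite{DF,Fi}), together with the familiar fact that $\log f$ and $\log f^\vee$ are Legendre transforms of each other (see \cite{EKP}). At primes dividing $b_0$ the critical points degenerate modulo $\cP$, so the Morse lemma of \cite{CH} does not apply. Bounding the cubic terms of the phase trivially would require $m$ to be about $3\beta$ or more. The main new ingredient is Lemma \ref{lem:key}, which uses the integrality of $f^\vee$ to show that the higher Taylor coefficients of $f$ are small in the directions in which $H$ is small. For non-regular $f$ we use Gyoja's description of the fibres of $F$ (\S\ref{sec:fibres}).

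\section{Preliminaries on Gauss sums}\label{sec:prelim}

Let $W$ be a free $R$-module of rank $r$, and give $W_E=W\otimes E$ the Haar measure for which $W$ has volume $1$. Let $B$ be a non-degenerate symmetric bilinear form on $W_E$. For a lattice $N\subset W_E$ put $N^*=\{h:B(h,N)\subset\pi^mR\}$. The Weil index is defined by
\begin{equation}\label{eq:weil}
\int_N\psi\bigl(\tfrac12B(h,h)\bigr)\,dh=q^{-mr/2}|\det B|^{-1/2}\gamma(B)
\end{equation}
for all sufficiently large $N$, the determinant being taken in a basis of $W$. It suffices that $N\supset N^*$ and that the integrand be $1$ on $N^*$. By \cite{We}, $\gamma(B)$ is an eighth root of unity which depends only on the isometry class of $B$. It is multiplicative in orthogonal sums and equals $1$ on hyperbolic planes. In rank two, $\gamma(tB)=(t,-\det B)\gamma(B)$, where $(\cdot,\cdot)$ is the Hilbert symbol.

The first step of the stationary phase method is standard; compare \cite[Proposition 2.1]{CH}. For $L\in\Lambda^\vee$ put
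\[
C_L=\{x\in U: aF(x)\equiv L\bmod\pi^k\}.
\]

\begin{lemma}\label{lem:first}
Let $X$ be a union of cosets of $\pi^{m-k}\Lambda$ with $C_L\subset X\subset U$, for instance $X=C_L$. Then
\[
S(L)=q^{mn}\int_X\chi(f(x))\psi(L(x))\,dx .
\]
\end{lemma}

\begin{proof}
This is clear for $X=U$. For $x\in U$ and $h\in\pi^{m-k}\Lambda$, equation \eqref{eq:a} gives $\chi(f(x+h))=\chi(f(x))\psi(-aF(x)(h))$. So the integral over $x+\pi^{m-k}\Lambda$ vanishes unless $x\in C_L$.
\end{proof}

\begin{definition}\label{def:adapted}
Let $\varphi=1+\ell+A_2+A_3+\cdots$ be a polynomial on $W_E$, written as the sum of its homogeneous parts. Suppose that the symmetric form $B$ defined by $B(h,h)=2A_2(h)-\ell(h)^2$ is non-degenerate. A lattice $N$ is \emph{adapted} to $\varphi$ if $N^*\subset N$ and
\begin{itemize}
\item[(i)] for $h\in N$ one has $v(\ell(h))\geq k$, $v(A_2(h))\geq m-k$, and $v(A_j(h))\geq m$ for all $j\geq3$;
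\item[(ii)] for $h\in N^*$ one has $v(\ell(h))\geq m-k$ and $v(A_2(h))\geq m$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:gauss}
Let $N$ be adapted to $\varphi$. Suppose that some $e\in W_E$ satisfies $B(e,\cdot)=-\ell$ and $\ell(e)=d$. Then $\Theta(h)=\chi(\varphi(h))\psi(a\ell(h))$ is constant on the cosets of $N^*$ in $N$, and
\[
\bigl(\chi(a)\psi(a)\bigr)^d\int_N\Theta(h)\,dh
=q^{-mr/2}|\det B|^{-1/2}g(\chi)^d\,\gamma\bigl(-a(B\perp I_d)\bigr).
\]
\end{prop}

\begin{proof}
For $y\in\pi^kR$ put $\theta(y)=\chi(1+y)\psi(ay)$. Since $3k\geq m$, equation \eqref{eq:a} gives $\theta(y+y')=\theta(y)\theta(y')\psi(ayy')$. Hence $\theta(y)\psi(-ay^2/2)$ is a character of $\pi^kR$, and there is $t\in E$ with $\theta(y)=\psi(ay^2/2+aty)$. By (i), for $h\in N$,
\[
\Theta(h)=\theta(\ell(h))\psi(-aA_2(h))
=\psi(-adt^2/2)\,\psi\bigl(-\tfrac a2B(h+te,h+te)\bigr).
\]
Extend $\Theta$ to $W_E$ by the last expression. Then
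\[
\Theta(h+h')=\Theta(h)\Theta(h')\psi(-aB(h,h')),
\]
and $\Theta=1$ on $N^*$ by (ii). So $\Theta$ is constant on $h+N^*$ if $h\in N$, and has integral zero over $h+N^*$ otherwise. We may therefore replace $N$ by an arbitrarily large lattice containing $te$, and \eqref{eq:weil} yields
\begin{equation}\label{eq:theta}
\int_N\Theta(h)\,dh=\psi(-adt^2/2)\,q^{-mr/2}|\det B|^{-1/2}\gamma(-aB).
\end{equation}
Lemma \ref{lem:first} for $f(x)=x$ gives
\begin{equation}\label{eq:g}
g(\chi)=q^{m/2}\chi(a)\psi(a)\int_{\pi^kR}\theta(y)\,dy.
\end{equation}
By \eqref{eq:theta} with $\varphi=1+y$, $N=\pi^kR$ and $d=1$, this equals $\chi(a)\psi(a)\psi(-at^2/2)\gamma(\langle a\rangle)$. Use this to eliminate $t$ from \eqref{eq:theta}, noting that $\gamma(\langle a\rangle)^{-1}=\gamma(\langle-a\rangle)$.
\end{proof}

\section{The fibres of the logarithmic gradient}\label{sec:fibres}

For $\xi\in O^\vee$ let $Z_\xi\subset V$ be the annihilator of $T_\xi$. We use two results of Gyoja \cite[Lemma 1.8 and Theorem 1.18]{Gy}.
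\begin{itemize}
\item[(G1)] For $x\in\Omega$ and $\xi\in\Omega^\vee$ one has $f^\vee(F(x))f(x)=f(F^\vee(\xi))f^\vee(\xi)=b_0\neq0$.
\item[(G2)] The map $(\xi,u)\mapsto F^\vee(\xi)+u$ is an isomorphism from the conormal bundle $\{(\xi,u):\xi\in O^\vee,\ u\in Z_\xi\}$ onto $\Omega$, and $F(F^\vee(\xi)+u)=\xi$.
\end{itemize}
By (G1) and Gauss's lemma, $\beta\geq0$. Also $v(f^\vee(\xi))=\beta$ for $\xi\in F(U)$, and $f$ is constant on the fibres of $F$. By (G2), the differential $H(x)\colon V\to V^\vee$ of $F$ has image $T_{F(x)}$, and hence kernel $Z_{F(x)}$. Differentiating $F\circ F^\vee=\mathrm{id}$ along $O^\vee$ gives
\begin{equation}\label{eq:inverse}
H(F^\vee(\xi))H^\vee(\xi)z=z\qquad(\xi\in O^\vee,\ z\in T_\xi).
\end{equation}
If $f$ is regular, then $O^\vee=\Omega^\vee$ and $F^\vee=F^{-1}$. Euler's identity gives
\begin{equation}\label{eq:euler}
F(x)(x)=d,\qquad H(x)x=-F(x),
\end{equation}
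and likewise for $f^\vee$. Since $F$ is homogeneous of degree $-1$, the set $F(U)$ is stable under $R^\times$.

For $x\in U$ put $\varphi_x(h)=f(x+h)/f(x)$. This polynomial has coefficients in $R$. Its linear part is $F(x)$, and the form attached to it in Definition \ref{def:adapted} is $H(x)$. The Taylor series of $F$ at $x$ also has coefficients in $R$.

\begin{lemma}\label{lem:hess}
Let $x\in U$ and $L\in R^\times F(x)$. The form induced by $H(x)$ on $V(E)/Z_L$ is isometric to $B_L$. Its determinant in a basis of $\Lambda/(\Lambda\cap Z_L)$ has absolute value $|D(L)|^{-1}$.
\end{lemma}

\begin{proof}
Since $H^\vee$ is homogeneous of degree $-2$, we may assume that $L=F(x)$. Write $x=x_1+u$ with $x_1=F^\vee(L)$ and $u\in Z_L$. The lattices $\Lambda/(\Lambda\cap Z_L)$ and $T_L\cap\Lambda^\vee$ are dual. By \eqref{eq:inverse}, the matrices of $H(x_1)$ and $B_L$ in dual bases are inverse to each other. A symmetric matrix is congruent to its inverse, so the assertions hold for $H(x_1)$.

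As $f(x_1+tu)$ is independent of $t$, the matrix of $H(x_1+tu)$ on $V/Z_L$ has entries in $E[t]$. It is invertible for every $t\in\overline E$, so its determinant is a non-zero constant. By Harder's theorem \cite[Chapter VII, \S3]{Lam}, a symmetric matrix in $GL_r(E[t])$ is congruent over $E[t]$ to a constant matrix. Now compare $t=0$ and $t=1$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $x\in U$, $Z=Z_{F(x)}$ and $j\geq0$.
\begin{enumerate}
\item If $x'\in U$ and $F(x')\equiv F(x)\bmod\pi^j$, then $x'-x\in Z+\pi^{j-d\beta}\Lambda$.
\item If $h\in V(E)$ and $H(x)h\in\pi^j\Lambda^\vee$, then $h\in Z+\pi^{j-d\beta}\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in O^\vee$ put $x_1=F^\vee(\xi)$ and $\Pi(\xi)=H^\vee(\xi)H(x_1)$. This endomorphism of $V$ kills $Z_\xi$, and it induces the identity on $V/Z_\xi$ by \eqref{eq:inverse}. It fixes $x_1$ by \eqref{eq:euler}. So (G2) gives
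\begin{equation}\label{eq:proj}
\Pi(F(y))\,y=F^\vee(F(y))\qquad(y\in\Omega).
\end{equation}
Write $\Hs$ for the matrix of second derivatives. By (G1) and Euler's identity,
\[
\Pi(\xi)=b_0^{-1}\Hs f^\vee(\xi)\,\Hs f(x_1)-(d-2)\,x_1\otimes\xi .
\]
Put $\mu=b_0(f^\vee)^{d-1}$ if $d\geq2$, and $\mu=f^\vee$ if $d=1$. Since $x_1=\grad f^\vee(\xi)/f^\vee(\xi)$, the maps $M=\mu\Pi$ and $P=\mu F^\vee$ are given on $O^\vee$ by polynomials over $R$. For $\xi=F(x)$ and $\xi'=F(x')$, equation \eqref{eq:proj} gives
\[
M(\xi)(x'-x)=\bigl(M(\xi)-M(\xi')\bigr)x'+P(\xi')-P(\xi)\in\pi^j\Lambda .
\]
Now $v(\mu(\xi))=d\beta$ and $\Pi(\xi)(x'-x)\equiv x'-x\bmod Z$, which proves (1). For (2), apply (1) to $x'=x+\pi^ih$, with $i$ large and with $i+j$ in place of $j$.
\end{proof}

\section{A substitute for the Lemma of Morse}\label{sec:morse}

In this section $f$ is regular. Fix $x\in U$, and write $\ell=F(x)$, $H=H(x)$, $\tau=\pi^\beta$ and $\varphi=\varphi_x=1+\ell+A_2+A_3+\cdots$. Let $z$ denote the coordinates on $V^\vee$.

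\begin{lemma}\label{lem:key}
\begin{enumerate}
\item The matrix $\tau H^{-1}$ has entries in $R$, and
\[
F^\vee(\ell+\tau z)=x+\tau H^{-1}z+\tau u(z),
\]
where $u\in R[[z]]^n$ has no terms of degree less than $2$. This identity can be evaluated at every $z\in\pi\Lambda^\vee$.
\item One has $A_2(\tau H^{-1}z)\in\tau R[z]$, and $A_j(\tau H^{-1}z)\in\tau^2R[z]$ for $j\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v(f^\vee(\ell))=\beta$ and $F^\vee(\ell)=x$, we can write
\[
\varphi^\vee(z):=\frac{f^\vee(\ell+z)}{f^\vee(\ell)}=1+z(x)+\tau^{-1}\sum_{j\geq2}Q_j(z),
\]
with $Q_j\in R[z]$ homogeneous of degree $j$. All congruences below are taken in $R[[z]]$. We have
\begin{align*}
\varphi^\vee(\tau z)&\equiv1+\tau z(x)+\tau Q_2(z)\pmod{\tau^2},\\
(\grad\varphi^\vee)(\tau z)&\equiv x+\grad Q_2(z)\pmod\tau .
\end{align*}
Therefore $h=F^\vee(\ell+\tau z)-x$ lies in $R[[z]]^n$ and satisfies $h\equiv\grad Q_2(z)\bmod\tau$. Its constant term is zero and its linear part is $\tau H^{-1}z$. As $\varphi^\vee(\tau z)$ is a unit for $z\in\pi\Lambda^\vee$, this proves (1).

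By (G1) and the relation $F(x+h)=\ell+\tau z$,
\begin{align*}
\varphi(h)&=\varphi^\vee(\tau z)^{-1}\equiv1-\tau z(x)-\tau Q_2(z)\pmod{\tau^2},\\
(\grad\varphi)(h)&=\varphi(h)(\ell+\tau z)\equiv\ell\pmod\tau .
\end{align*}
By \eqref{eq:euler} we have $(\ell+\tau z)(x+h)=d=\ell(x)$ and $\ell(H^{-1}z)=-z(x)$. It follows that $\ell(u)=-z(h)\equiv-2Q_2(z)\bmod\tau$. Taylor expansion at $h$ now gives
\[
\varphi(\tau H^{-1}z)=\varphi(h-\tau u)\equiv\varphi(h)-\tau\ell(u)
\equiv1-\tau z(x)+\tau Q_2(z)\pmod{\tau^2}.
\]
Comparing homogeneous parts proves (2).
\end{proof}

For odd $p$ we average this estimate with the integrality of $\varphi$. Choose a basis $e_1,\dots,e_n$ of $\Lambda$ which is orthogonal for $H$, ordered so that the numbers $\lambda_i=v(H(e_i,e_i))$ are non-decreasing. By Lemma \ref{lem:key}(1), $0\leq\lambda_i\leq\beta$. Put
\[
w\Bigl(\sum h_ie_i\Bigr)=\min_i\bigl(v(h_i)+\lambda_i/2\bigr),\qquad
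N_x=\{h\in V(E):w(h)\geq(m-1)/2\}.
\]
Comparing coordinates shows that
\[
N_x=\sum_{j\in\mathbb Z}\bigl(\pi^j\Lambda\cap\pi^{m-1-j}H^{-1}\Lambda^\vee\bigr),\qquad
N_x^*=\{h:w(h)\geq m/2\}.
\]
In particular $N_x$ does not depend on the choice of basis.

\begin{prop}\label{prop:cells}
Suppose that $p\neq2$ and $m\geq\beta+2$. Then $N_x\subset\pi\Lambda$, and
\begin{enumerate}
\item $N_x$ is adapted to $\varphi_x$;
\item $F(x+N_x)=\ell+HN_x$;
\item $N_{x'}=N_x$ for every $x'\in x+N_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion holds because $m-1-\lambda_i>0$. Consider a monomial $\eta\,h_{i_1}\cdots h_{i_j}$ of $A_j$ with $j\geq3$, and put $\lambda=\lambda_{i_1}+\dots+\lambda_{i_j}$. We have $v(\eta)\geq0$. The vectors $\pi^{-\lambda_i}e_i$ form a basis of $H^{-1}\Lambda^\vee$, so Lemma \ref{lem:key}(2) gives $v(\eta)\geq\lambda-(j-2)\beta$. The average of these two bounds yields
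\begin{equation}\label{eq:average}
v(\eta)+\frac{j(m-1)-\lambda}2\ \geq\ m-1+\frac{(j-2)(m-1-\beta)}2\ \geq\ m-\frac12 .
\end{equation}
Moreover $v(\ell(e_i))=v(H(x,e_i))\geq\lambda_i$, and $2A_2(h)=H(h,h)+\ell(h)^2$.

Put $\varpi=\sqrt\pi$, $R'=R[\varpi]$ and $s=\varpi^{m-1}$. Use the coordinates $y_i$ given by $h_i=s\varpi^{-\lambda_i}y_i$, so that $w(h)=(m-1)/2+\min_i v(y_i)$. The estimates above say that
\[
\varphi=1+s\ell'(y)+s^2A'(y)+s^2\varpi A''(y),
\]
where $\ell',A',A''\in R'[y]$, the form $\ell'$ is linear, $A'$ is quadratic, and $A''$ has only terms of degree at least $3$. Since $v$ takes integer values on $E^\times$, conditions (i) and (ii) of Definition \ref{def:adapted} follow. This proves (1).

In the coordinates $y$, the matrix of $H$ is $s^2H'$, where $H'$ is diagonal with unit entries. Since $\varpi$ divides $s$, differentiating the expression for $\varphi$ gives
\[
s^{-2}\bigl(\grad_y\log\varphi-s\ell'\bigr)=H'y+\varpi P(y)/\varphi
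\qquad\text{with }P\in R'[y]^n .
\]
So the map $\delta(h)=H^{-1}(F(x+h)-\ell)-h$ satisfies $\delta(0)=0$ and
\begin{equation}\label{eq:contract}
w(\delta(h)-\delta(h'))\geq w(h-h')+\tfrac12\qquad(h,h'\in N_x).
\end{equation}
For each $h_0\in N_x$, the map $h\mapsto h_0-\delta(h)$ is thus a contraction of $N_x$, and has a fixed point. This proves (2).

Let $x'\in x+N_x$ and put $J_{ij}=H(x')(e_i,e_j)$. Differentiating \eqref{eq:contract} gives
\begin{equation}\label{eq:gram}
v\bigl(J_{ij}-H(e_i,e_j)\bigr)>(\lambda_i+\lambda_j)/2 .
\end{equation}
For $j>1$ replace $e_j$ by $e_j-(J_{1j}/J_{11})e_1$. Since $v(J_{1j}/J_{11})>(\lambda_j-\lambda_1)/2\geq0$, we obtain a basis of $\Lambda$ in which $w$ is given by the same formula. For $i,j>1$ the entry $J_{ij}$ changes by $J_{1i}J_{1j}/J_{11}$, which has valuation greater than $(\lambda_i+\lambda_j)/2$. So the step can be repeated with the remaining vectors. We arrive at a basis of $\Lambda$ which is orthogonal for $H(x')$ and has the same $\lambda_i$ and the same $w$. This proves (3).
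\end{proof}

\section{Proofs of the main theorems}

For $L\in F(U)$, let $\Sigma(L)$ denote the right-hand side of \eqref{eq:main}.

\begin{lemma}\label{lem:local}
Let $x\in U$ and $L=aF(x)$, and write $\Lambda=W\oplus(\Lambda\cap Z_L)$. If $N\subset W$ is a lattice adapted to the restriction of $\varphi_x$ to $W_E$, then
\[
q^{mn}\int_N\chi(f(x+h))\psi(L(x+h))\,dh=\Sigma(L).
\]
\end{lemma}

\begin{proof}
By (G1) and \eqref{eq:euler}, $f(x)=a^db_0/f^\vee(L)$ and $L(x)=ad$. So the integrand equals $\chi(b_0/f^\vee(L))(\chi(a)\psi(a))^d\Theta(h)$. Apply Proposition \ref{prop:gauss}, taking for $e$ the component of $x$ in $W$, and then Lemma \ref{lem:hess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $C_L$ is empty, then $S(L)=0$ by Lemma \ref{lem:first}, and $L\notin F(U)$. So assume that $C_L\neq\emptyset$.

\emph{Case 1: $f$ is regular and $p\neq2$.} By Proposition \ref{prop:cells}(3), the cells $x+N_x$ form a partition of $U$. On such a cell, $\chi(f(x+h))\psi(L(x+h))$ is a constant multiple of $\Theta(h)\psi((L-aF(x))(h))$, and $\Theta$ is constant on cosets of $N_x^*$. Hence the cell contributes to $S(L)$ only if $L-aF(x)$ maps $N_x^*$ into $\pi^mR$, that is, only if $L-aF(x)\in H(x)N_x$. By Proposition \ref{prop:cells}(2), the cell then contains a point $x'$ with $aF(x')=L$.

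Thus $S(L)=0$ unless $L\in F(U)$. If $L\in F(U)$, there is exactly one such point $x'$, because $F$ is injective. Its cell is $x'+N_{x'}$, and Lemma \ref{lem:local} gives $S(L)=\Sigma(L)$.

\emph{Case 2: $f$ is regular and $p=2$.} Here $k\geq\beta+1$. Lemma \ref{lem:key}(1), applied at a point $x_0\in C_L$, shows that $x=F^\vee(L/a)$ is defined and lies in $x_0+\pi\Lambda\subset U$. In particular $L=aF(x)\in F(U)$. Put $H=H(x)$ and $N=\pi^kH^{-1}\Lambda^\vee$. Then
\[
N^*=\pi^{m-k}\Lambda\subset\pi^k\Lambda\subset N\subset\pi^{k-\beta}\Lambda .
\]
Now apply Lemma \ref{lem:key} at $x$, with $z\in\pi^{k-\beta}\Lambda^\vee$. Since $\tau u(z)\in\pi^{2k-\beta}\Lambda\subset N$, we get $C_L\subset x+N\subset U$. Every $h\in N$ has the form $\tau H^{-1}z$, so $v(\ell(h))=v(\tau z(x))\geq k$ and
\[
v(A_2(h))\geq2k-\beta\geq m-k,\qquad v(A_j(h))\geq3k-\beta\geq m\quad(j\geq3).
\]
Condition (ii) holds because $\varphi_x$ has integral coefficients. So $N$ is adapted to $\varphi_x$, and Lemmas \ref{lem:first} and \ref{lem:local} give $S(L)=\Sigma(L)$.

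\emph{Case 3: $f$ is not regular.} Put $\sigma=d\beta$, so that $k\geq3\sigma+1$. By compactness we can choose $x\in U$ for which $L_0=aF(x)$ is as close as possible to $L$. Put $\nu=L-L_0$, and let $j\in[k,\infty]$ be the least valuation of its coordinates. Put $\Lambda_0=\Lambda\cap Z_{L_0}$.

We claim that $\nu(\Lambda_0)=\pi^jR$ if $j<\infty$. Otherwise $\nu$ is congruent modulo $\pi^{j+1}$ to some $\nu'\in T_{L_0}\cap\pi^j\Lambda^\vee$. By Lemma \ref{lem:lip}(2), $\nu'=aH(x)h$ with $h\in\pi^{j-\sigma}\Lambda$. Since $2(j-\sigma)>j$, we get $aF(x+h)\equiv L\bmod\pi^{j+1}$, contrary to the choice of $x$. This proves the claim. Consequently, whether or not $j$ is finite, we can write $\Lambda=W\oplus\Lambda_0$ with $\nu(W)=0$.

For $u\in\Lambda_0$ we have $x+u\in U$ and $F(x+u)=F(x)$. Put
\[
N(u)=\{h\in W_E:H(x+u)h\in\pi^k\Lambda^\vee\}.
\]
By Lemma \ref{lem:lip}(2), $\pi^kW\subset N(u)\subset\pi^{k-\sigma}W$. By Lemma \ref{lem:lip}(1), every point of $C_L$ has the form $x+u+h$ with $u\in\Lambda_0$ and $h\in\pi^{k-\sigma}W$. For points of this form, $F(x+u+h)\equiv F(x)+H(x+u)h\bmod\pi^k$. Hence
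\[
C_L=\{x+u+h: u\in\Lambda_0,\ h\in N(u)\}.
\]
The lattice $N(u)$ is adapted to the restriction of $\varphi_{x+u}$ to $W_E$. Indeed, $N(u)^*=\pi^{m-k}W$, which gives (ii). In (i), the bound on the linear part follows from \eqref{eq:euler}, and the other bounds follow from $2(k-\sigma)\geq m-k$ and $3(k-\sigma)\geq m$. Lemmas \ref{lem:first} and \ref{lem:local} now give
\[
S(L)=\Sigma(L_0)\int_{\Lambda_0}\psi(\nu(x+u))\,du .
\]
If $L\in F(U)$, then $\nu=0$ and $S(L)=\Sigma(L)$. If $L\notin F(U)+\pi^m\Lambda^\vee$, then $j<m$, and the integral vanishes by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) For $x\in U$ and $L=F(x)$, both $H(x)$ and $H^\vee(L)$ are integral. So $D(L)$ is a unit by Lemma \ref{lem:hess}. By Theorem \ref{thm:A}, the support of $S$ is $F(U)+\pi^m\Lambda^\vee$. On $F(U)$ the function $f^\vee$ takes unit values and $F\circ F^\vee$ is the identity, so the stated conditions hold on the support. Conversely, if they hold, then $F^\vee(L)\in U$ by (G1), and $L\in F(U)+\pi^m\Lambda^\vee$.

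(2) If $S(L)\neq0$, then $L\equiv aF(x)\bmod\pi$ for some $x\in U$, by Lemma \ref{lem:first}. Thus $f^\vee(L)\equiv a^db_0/f(x)\equiv0\bmod\pi$. Finally, $S$ is non-zero because it is the Fourier transform of a non-zero function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Apply \eqref{eq:weil} to $\langle-au\pi^\mu\rangle$ with $N=\pi^{\lfloor(m-\mu)/2\rfloor}R$. The Weil index is $1$ if $m-\mu$ is even. Otherwise, by \eqref{eq:a}, it is $q^{-1/2}\sum_y\psi'(uy^2/2)=\leg(2u)\alpha$. If $\cP\nmid b_0$, then $B_L$ is unimodular and we may take all $\mu_i=0$.

(2) The form $B=B_L\perp I_d$ is unimodular, and $\epsilon$ is primitive. By Euler's identity, $\epsilon$ is isotropic and $\epsilon^\perp$ consists of the pairs $(z,y)$ with $z(F^\vee(L))=\sum y_i$. Let $A^\vee\in R[z]$ be the quadratic part of $f^\vee(L+z)/f^\vee(L)$. On $\epsilon^\perp$ we have
\[
\tfrac12B\bigl((z,y),(z,y)\bigr)=A^\vee(z)-\sum_{i<j}y_iy_j\in R .
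\]
This defines a quadratic form $Q$ on $\Gamma=\epsilon^\perp/R\epsilon$ with unimodular polar form. That polar form is alternating modulo $\pi$, so the rank $r+d-2$ is even. Over $E$ it differs from $B$ by a hyperbolic plane. We may therefore compute $\kappa(L)$ from \eqref{eq:weil} with $N=\pi^k\Gamma$. The result is $1$ for even $m$, and
\[
q^{-(r+d-2)/2}\sum_{h\in\Gamma/\pi\Gamma}\psi'(Q(h))
\]
for odd $m$. This last quantity is $1$ if the reduction of $Q$ is split, and $-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $m=1$, take $q>2$ and $f=f^\vee=x^{q-1}$. Then $\beta=0$, but $S(0)=q-1$. In the other examples we take $\pi\in\cO_K$, and we use the standard identity
\begin{equation}\label{eq:expand}
q^{m/2}g(\overline\chi)\chi(y)=\sum_{t\bmod\pi^m}\overline\chi(t)\psi(ty)\qquad(y\in R).
\end{equation}

(1) Let $f=x_1^2+\pi^\beta x_2^2$ and $f^\vee=\pi^\beta\xi_1^2+\xi_2^2$, with $G$ the connected similitude group. Then $b_0=4\pi^\beta$. Take $L=F(1,0)=(2,0)$. For $2\leq m<\beta$, the sum $S(L)$ is $q^m$ times a primitive Gauss sum, so it has modulus $q^{3m/2}$. But $\Sigma(L)$ has modulus $q^{m+\beta/2}$.

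(2) Let $K=\mathbb Q(\pi)$ with $\pi=2^{1/e}$, so that $q=2$. Let $f=x_1^2-\pi x_2^2$ and $f^\vee=\pi\xi_1^2-\xi_2^2$. Then $b_0=4\pi$ and $\beta=2e+1$. Take $m=2\beta-1$ and $L=F(1,0)=(2,0)$. Put $B=\langle2,-2\pi\rangle$ and $\omega=(\cdot,\pi)$.

For a unit $t$, completing the square and applying \eqref{eq:weil} with $N=R^2$ gives
\[
\sum_x\psi(tf(x)+2x_1)=q^{m+\beta/2}\psi(-1/t)\,\omega(t)\gamma(B).
\]
By \eqref{eq:expand} and the relation $g(\chi)g(\overline\chi)=\chi(-1)$, we obtain
\[
S(L)=q^{m+\beta/2}\omega(-1)\gamma(B)\,g(\chi)g(\chi\omega).
\]
On the other hand, $B_L\perp I_2\cong\langle-2,-2\pi,2,2\rangle$, so $\kappa(L)=\omega(-a)\gamma(B)$. Thus \eqref{eq:main} would imply $g(\chi\omega)=\pm g(\chi)$.

The character $\omega$ is trivial on $1+\pi^{m-k}R=1+4\pi R$, which consists of squares. So the same $a$ serves for $\chi$ and $\chi\omega$. Also $\omega(5)=-1$, because $E(\sqrt5)$ is the unramified quadratic extension of $E$. Since $\pi^kR/\pi^{m-k}R=\{0,4\}$, equation \eqref{eq:g} gives
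\[
g(\chi)=\chi(a)\psi(a)\frac{1+\theta(4)}{\sqrt2},\qquad
g(\chi\omega)=\omega(a)\chi(a)\psi(a)\frac{1-\theta(4)}{\sqrt2}.
\]
As $g(\chi)$ has modulus $1$, we have $\theta(4)=\pm i$. Hence $g(\chi\omega)=\pm i\,g(\chi)$, and \eqref{eq:main} fails.

(3) Let $GL_1\times GL_2$ act on pairs consisting of a binary quadratic form and a vector, and let $f$ be the value of the form at the vector. In suitable bases,
\[
f=y_1x_1^2+\pi^\beta y_2x_1x_2+y_3x_2^2,\qquad
f^\vee=\pi^\beta\eta_1\xi_1^2+2\eta_2\xi_1\xi_2+\pi^\beta\eta_3\xi_2^2 .
\]
Here $n=5$, $r=4$ and $b_0=4\pi^\beta$. Consider the point with $x_1=y_1=1$ and all other coordinates zero. Its image under $F$ is $L=2x_1+y_1$, and $\Sigma(L)$ has modulus $q^{3m+\beta}$ by Lemma \ref{lem:hess}.

To compute $S(L)$, insert \eqref{eq:expand} and sum over $y_1,y_2,y_3$. This gives a factor $q^{3m}$ and the conditions $tx_1^2\equiv-1$ and $\pi^\beta x_2\equiv x_2^2\equiv0$ modulo $\pi^m$. The remaining sum over $x_1$ is a primitive Gauss sum for $\chi^2$. So $S(L)$ has modulus $q^{3m+\min(\beta,k)}$, and \eqref{eq:main} fails for $2\leq m<2\beta$.
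\end{proof}

\begin{remark}
Suppose that $\cP\nmid2db_0$. Theorems \ref{thm:A} and \ref{thm:C}, applied to $x^d$, show that $g(\chi^d)/(g(\chi)^d\chi(d^d))$ equals $1$ for even $m$ and $\leg(-2^{d+1}d)\alpha^{d+1}$ for odd $m$. For regular $f$, substituting this into \eqref{eq:main} recovers the formulas of \cite{CH}.
\end{remark}

\begin{remark}
For regular $f$ the proofs use only homogeneity, (G1) and the relation $F^\vee=F^{-1}$. They therefore apply to every form whose multiplicative Legendre transform in the sense of \cite{EKP} is a polynomial, with $b_0$ defined by (G1). This includes the non-prehomogeneous Clifford quartics of Kogiso and F.~Sato \cite{KS}.
\end{remark}

\end{document}
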